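\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,width=15cm,bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\mathbf e}
\newcommand{\Sinai}{Sina\u{\i}}
\newcommand{\Barany}{B\'ar\'any}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Convex lattice lines with a constrained number of vertices]{A short proof of the limit shape of convex lattice lines with a constrained number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bureaux and Enriquez proved that random convex lattice polygonal lines have a parabolic limit shape, whatever the growth rate imposed on their number of vertices. We give a short elementary proof that covers all growth rates at once. It uses no local or central limit theorem and no complex analysis, and it also counts the lines.
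\end{abstract}

\maketitle

\section{Introduction}

The statistics of convex lattice polygons go back to a question of Arnold~\cite{Ar} about polygons of given area. In Vershik's version the polygons are confined to a large square, and the basic objects are the convex polygonal lines of $\ZZ_+^2$ going from $(0,0)$ to $(n,n)$. \Barany~\cite{Ba}, Vershik~\cite{Ve} and \Sinai~\cite{Si} established the following facts as $n\to\infty$.
\begin{enumerate}[\quad\bfseries (a)]\itshape
\item There are $\exp\{(3(\zeta(3)/\zeta(2))^{1/3}+o(1))\,n^{2/3}\}$ such lines.
\item Most of them have about $(\zeta(2)\zeta(3)^2)^{-1/3}n^{2/3}$ vertices.
\item After rescaling, most of them are close to a fixed arc of parabola.
\end{enumerate}

Vershik asked what becomes of \textbf{(c)} when the number $k$ of vertices is made to grow at another rate. Bureaux and Enriquez~\cite{BE} showed that the parabola persists. Their proof has two separate parts. For $k\gg\log n$, they add to \Sinai's Gibbs measure a weight $\lambda$ for each vertex. They estimate the partition function and its derivatives by contour integrals involving the Barnes zeta function, and then prove a three-dimensional local limit theorem. For $k\ll n^{1/3}$, they couple the lattice model with a continuous one and invoke the limit shape theorem of~\cite{Ba2,BRSZ}. We know of no other proof.

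The work closest to ours in method is that of \Barany, Bureaux and Lund~\cite[Section~4]{BBL} on lattice zonotopes. They replace the local limit theorem by a central limit theorem, together with the remark that a missed endpoint can be corrected by adding a vector. This correction does not control the number of edges, and its cost grows with $n$, so it does not apply as it stands to Vershik's question. For integer partitions, proofs of limit shapes without complex analysis were given by Petrov~\cite{Pe}.

\subsection{Main results}

We give a new proof of the main theorem of~\cite{BE}. As in that paper, the origin is not counted as a vertex, so that a line has as many vertices as edges.

\begin{theorem*}
Choose uniformly a convex polygonal line from $(0,0)$ to $(1,1)$ having at most $k$ vertices, all in $(\frac1n\ZZ\cap[0,1])^2$. If $n$ and $k$ tend to infinity in any manner, then the Hausdorff distance from this line to the arc
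\[
\mathcal P=\{(x,y)\in[0,1]^2 \mid \sqrt y+\sqrt{1-x}=1\}
\]
tends to $0$ in probability. The same holds for lines with exactly $k$ vertices, provided that such lines exist.
\end{theorem*}

Theorems~\ref{thm:atmost} and~\ref{thm:exactly} below add an exponential bound, which was obtained in~\cite{BE} under the assumption $k\gg\log n$. We also recover the other main result of~\cite{BE}, the enumeration of lines with $k$ vertices (Theorem~\ref{thm:count}).

We keep the Gibbs measure of~\cite{BE} and the standard use of Chernoff's bound. The simplification is that we never estimate the probability of hitting a given endpoint with a given number of edges. Two operations on lines take the place of that estimate.
\begin{itemize}
\item For an upper bound, \emph{delete the last edge}. No information is lost, since the endpoint is known.
\item For a lower bound, take a Gibbs line with slightly too many edges, \emph{keep its first $k-1$ edges and join them to $(1,1)$ by a segment}. The result is convex because the parabola is strictly convex.
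\end{itemize}
The second operation is a variant of the correction in~\cite{BBL} which fixes the endpoint and the number of edges together. In both operations exactly one edge is determined by the others. For this reason the two bounds match even when $k$ grows arbitrarily slowly.

\subsection{Organization of the paper}

Section~\ref{sec:edges} reduces the shape of a line to one increasing function. Section~\ref{sec:estimate} proves the two bounds, and Section~\ref{sec:shape} deduces the limit shape. The only arithmetic input is the density $6/\pi^2$ of primitive vectors. Section~\ref{sec:count}, on enumeration, is not needed for the limit shape.

\section{A description of lines by their edges}
\label{sec:edges}

A \emph{line} will be a finite polygonal line that starts at the origin, has its vertices in $\frac1n\ZZ_+^2$, and has edges of strictly increasing slopes in $[0,\infty]$. The line with no edge is allowed. Let $\Pi(n)$ be the set of lines ending at $(1,1)$, and let $p(n;k)$ be the number of those with $k$ edges.

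We write $|x|$ for the $\ell^1$ norm, and measure all lengths and distances with it. The \emph{direction} of a nonzero vector $x\in\RR_+^2$ is the number $t(x)=x_2/|x|\in[0,1]$, which increases with the slope. Let $\XX$ be the set of vectors of $\ZZ_+^2$ with coprime coordinates. Every edge is of the form $jx/n$ for a unique $x\in\XX$ and a unique integer $j\geq1$. A line is thus the same thing as a finite subset of $\XX$ with positive multiplicities, a correspondence due to Jarn\'{\i}k~\cite{Ja}.

For $t\in[0,1]$, let $K_t$, $L_t$ and $X_t$ be the number, the total length and the vector sum of the edges of direction at most $t$. Put $K=K_1$ and
\[
D=\sup_{0\leq t\leq1}|L_t-2t|.
\]
The arc $\mathcal P$ is parametrized by $\gamma(t)=(2t-t^2,t^2)=\int_0^t2(1-s,s)\,ds$, for $0\le t\le1$.

\begin{lemma}\label{lem:geometry}
Every line satisfies $|X_t-\gamma(t)|\leq3D$ for all $t$, and is at Hausdorff distance at most $3D$ from $\mathcal P$.
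\end{lemma}

\begin{proof}
We have $X_t=\int_{[0,t]}(1-s,s)\,dL_s$. Integration by parts gives
\[
X_t-\gamma(t)=(L_t-2t)\,(1-t,t)+(1,-1)\int_0^t(L_s-2s)\,ds,
\]
whence the first claim. In particular each point of $\mathcal P$ is within $3D$ of the line. Conversely, an edge of direction $t$ joins $X_{t^-}$ to $X_t$, where $X_{0^-}=0$. Both points are within $3D$ of $\gamma(t)$, hence so is the whole edge.
\end{proof}

\section{A two-sided combinatorial estimate}
\label{sec:estimate}

For $\lambda>0$, define
\[
F(\lambda)=\frac6{\pi^2}\int_0^\infty r\log\Bigl(1+\frac\lambda{e^r-1}\Bigr)dr,
\qquad
\cc(\lambda)=\frac{\lambda F'(\lambda)}{F(\lambda)^{2/3}},
\]
and set
\[
a=F(\lambda)^{1/3}n^{2/3},\qquad m=\cc(\lambda)\,n^{2/3}.
\]
The derivative $F'(\lambda)=\frac6{\pi^2}\int_0^\infty\frac{r\,dr}{e^r-1+\lambda}$ is positive and decreasing, with $F(0)=0$ and $F'(0)=1$. So $F$ is concave and $\lambda F'(\lambda)\leq F(\lambda)\leq\lambda$. The function $\cc$ is continuous, and $\cc(\lambda)\sim\lambda^{1/3}$ as $\lambda\to0$. Since $m/a=\lambda F'(\lambda)/F(\lambda)$, we also have
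\begin{equation}\label{eq:orders}
F(\lambda)\asymp\lambda\quad\text{and}\quad m\leq a=O(m)\qquad\text{when $\lambda$ is bounded above.}
\end{equation}

\begin{theorem}\label{thm:key}
Let $n\to\infty$, and let $\lambda=\lambda_n>0$ be bounded above and such that $m\to\infty$.
\begin{enumerate}[(i)]
\item For each fixed $\eta\in[0,1]$,
\[
\sum_{\Gamma\in\Pi(n),\ D(\Gamma)\geq\eta}\lambda^{K(\Gamma)-1}\leq\exp\Bigl\{\Bigl(3-\frac{\eta^2}{512}+o(1)\Bigr)a\Bigr\}.
\]
\item If $k\sim\tau m$ for a fixed $\tau\in(0,1)$, then
\[
\lambda^{k-1}p(n;k)\geq\exp\{(3\tau+o(1))\,a\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
When $k=o(n^{2/3})$, the relevant $\lambda$ is of order $k^3/n^2$ and $a$ is of order $k$. If $k\ll\log n$, a single factor $\lambda$ then outweighs $e^{a}$. So it is essential to have the exponent $k-1$ in both bounds.
\end{remark}

\subsection{The Gibbs measure and proof of Theorem~\ref{thm:key}}

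Give each line, whatever its endpoint, the weight $w=\lambda^Ke^{-aL_1}$. For an interval $I\subset[0,1]$ of length $|I|$, let $Z_I=Z_I(a,\lambda)$ be the total weight of the lines whose directions all lie in $I$. Summing over the multiplicities gives
\begin{equation}\label{eq:product}
Z_I(a,\lambda)=\prod_{x\in\XX,\ t(x)\in I}\Bigl(1+\frac{\lambda}{e^{a|x|/n}-1}\Bigr).
\end{equation}
Put $Z=Z_{[0,1]}$ and $\PP(\Gamma)=w(\Gamma)/Z$. The next lemma, proved in Section~\ref{sec:partition}, contains all we need to know about this measure.

\begin{lemma}\label{lem:gibbs}
Under the assumptions of Theorem~\ref{thm:key}, for a fixed interval $I$ and fixed $\eta,t\in[0,1]$,
\begin{gather}
\log Z_I=(|I|+o(1))\,a,\label{eq:Z}\\
\PP[D\geq\eta]\leq\exp\{-(\eta^2/128+o(1))\,a\},\label{eq:D}\\
K_t/m\to t\quad\text{in probability}.\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
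(i) For $\Gamma\in\Pi(n)$, let $\Gamma'$ be $\Gamma$ without its last edge. The map $\Gamma\mapsto\Gamma'$ is injective, and $w(\Gamma')\geq\lambda^{K(\Gamma)-1}e^{-2a}$ because $\Gamma$ has length $2$. The deleted edge has length $2-L_1(\Gamma')\leq D(\Gamma')$, so $D(\Gamma)\leq2D(\Gamma')$. The sum in (i) is therefore at most $e^{2a}Z\,\PP[D\geq\eta/2]$, and we conclude by \eqref{eq:Z} and \eqref{eq:D}.

(ii) Fix a small $\delta>0$ and consider the event
\[
G=\{D\leq\delta\ \text{ and }\ K_{\tau-\delta}\leq k-1\leq K_{\tau+\delta}\}.
\]
By \eqref{eq:D} and \eqref{eq:K}, $\PP(G)\to1$. Split a line of $G$ into its \emph{head}, made of the first $k-1$ edges, and its \emph{tail}, made of the others. The head contains all the edges of direction at most $\tau-\delta$, and none of direction greater than $\tau+\delta$. Its endpoint $y$ thus lies on the line between $X_{\tau-\delta}$ and $X_{\tau+\delta}$. Hence $|y-X_\tau|\leq4\delta$, and $|y-\gamma(\tau)|\leq7\delta$ by Lemma~\ref{lem:geometry}.

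The vector
\[
(1,1)-\gamma(\tau)=(1-\tau)\,(1-\tau,1+\tau)
\]
has positive coordinates and direction $(1+\tau)/2>\tau$. If $\delta$ is small enough in terms of $\tau$, it follows that $(1,1)-y$ has positive coordinates and direction greater than $\tau+\delta$. Appending this vector to the head gives a line of $\Pi(n)$ with exactly $k$ edges, which determines the head. So there are at most $p(n;k)$ possible heads.

The weight of a line is the weight of its head times that of its tail. Each head has length at least $L_{\tau-\delta}\geq2\tau-3\delta$, and the possible tails have total weight at most $Z_{(\tau-\delta,1]}$. Therefore
\[
Z\,\PP(G)\leq p(n;k)\,\lambda^{k-1}e^{-(2\tau-3\delta)a}\,Z_{(\tau-\delta,1]}.
\]
By \eqref{eq:Z}, this gives $\lambda^{k-1}p(n;k)\geq\exp\{(3\tau-4\delta+o(1))a\}$, and $\delta$ is arbitrarily small.
\end{proof}

\subsection{Estimate of the partition function and proof of Lemma~\ref{lem:gibbs}}
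\label{sec:partition}

Let $N_I(R)$ be the number of $x\in\XX$ with $t(x)\in I$ and $|x|\leq R$. These two conditions define a triangle of area $|I|R^2/2$ and perimeter $O(R)$. By M\"obius inversion, as $R\to\infty$,
\begin{equation}\label{eq:primitive}
N_I(R)=\sum_{d\leq R}\mu(d)\Bigl(\frac{|I|R^2}{2d^2}+O\Bigl(\frac Rd\Bigr)\Bigr)=\frac3{\pi^2}|I|R^2+o(R^2).
\end{equation}
Moreover $N_I(R)=O(R^2)$ for all $R>0$, since $N_I$ vanishes near $0$.

\begin{lemma}\label{lem:partition}
As $\beta\to0$, uniformly in $\lambda>0$,
\[
\beta^2\log Z_I(\beta n,\lambda)=|I|F(\lambda)+o(\lambda).
\]
\end{lemma}

\begin{proof}
Write $\log(1+\frac\lambda{e^v-1})=\int_v^\infty h(r)\,dr$, where
\[
0\leq h(r)=\frac{\lambda e^r}{(e^r-1)(e^r-1+\lambda)}\leq\frac{\lambda e^r}{(e^r-1)^2}.
\]
By \eqref{eq:product} and Fubini's theorem, $\log Z_I(\beta n,\lambda)=\int_0^\infty N_I(r/\beta)h(r)\,dr$ and $F(\lambda)=\frac3{\pi^2}\int_0^\infty r^2h(r)\,dr$. Hence
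\[
\bigl|\beta^2\log Z_I(\beta n,\lambda)-|I|F(\lambda)\bigr|\leq\lambda\int_0^\infty\Bigl|\beta^2N_I(r/\beta)-\frac3{\pi^2}|I|r^2\Bigr|\frac{e^r}{(e^r-1)^2}\,dr.
\]
The last integral does not depend on $\lambda$. It tends to $0$ by \eqref{eq:primitive} and dominated convergence, since $r^2e^r/(e^r-1)^2$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
We have $a/n\to0$ and $n^2/a^2=a/F(\lambda)$. For fixed $s<1$ and $u\in\RR$, Lemma~\ref{lem:partition} and \eqref{eq:orders} therefore give
\[
\log Z_I\bigl((1-s)a,e^u\lambda\bigr)=\frac{|I|\,F(e^u\lambda)}{(1-s)^2F(\lambda)}\,a+o(a).
\]
The case $s=u=0$ is \eqref{eq:Z}. By \eqref{eq:product}, it also follows that
\begin{equation}\label{eq:laplace}
\log\EE\bigl[e^{saL_t+uK_t}\bigr]=\log\frac{Z_{[0,t]}((1-s)a,e^u\lambda)}{Z_{[0,t]}(a,\lambda)}=ta\Bigl(\frac{F(e^u\lambda)}{(1-s)^2F(\lambda)}-1\Bigr)+o(a).
\end{equation}

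Take $u=0$ in \eqref{eq:laplace}. Since $(1-s)^{-2}\leq1+2s+8s^2$ for $|s|\leq\frac12$, we get $\log\EE[e^{sa(L_t-2t)}]\leq8s^2a+o(a)$. Markov's inequality with $s=\pm\eta/32$ yields
\[
\PP[\,|L_t-2t|\geq\eta/2\,]\leq\exp\{-(\eta^2/128+o(1))\,a\}.
\]
We may assume $\eta>0$. Fix an integer $q\geq4/\eta$. Since $L_t$ is nondecreasing, $D\geq\eta$ forces $|L_t-2t|\geq\eta/2$ for some $t\in\{0,\frac1q,\dots,1\}$. A union bound proves \eqref{eq:D}.

Now take $s=0$ in \eqref{eq:laplace}. By concavity, $F(e^u\lambda)-F(\lambda)\leq\lambda F'(\lambda)(e^u-1)$. Thus, for $|u|\leq1$,
\[
\log\EE[e^{u(K_t-tm)}]\leq tm(e^u-1-u)+o(m)\leq u^2m+o(m).
\]
For $\delta\in(0,1)$, Markov's inequality with $u=\pm\delta/2$ gives $\PP[\,|K_t-tm|\geq\delta m\,]\to0$, which is \eqref{eq:K}.
\end{proof}

\section{Limit shape}
\label{sec:shape}

It remains to choose $\lambda$ and to divide one bound of Theorem~\ref{thm:key} by the other. By Lemma~\ref{lem:geometry}, the next two statements imply the theorem of the introduction. In both of them $\eta\in(0,1]$ is fixed, $n$ and $k$ tend to infinity, and $\kappa>0$ is an absolute constant. In the proofs, $\tau<1$ is fixed and satisfies $3(1-\tau)\leq\eta^2/1024$.

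\begin{theorem}[At most $k$ vertices]\label{thm:atmost}
Among the lines of $\Pi(n)$ with at most $k$ edges, the proportion with $D\geq\eta$ is eventually at most $\exp\{-\kappa\eta^2\min(k,n^{2/3})\}$.
\end{theorem}

\begin{proof}
If $k\leq\tau\cc(1)n^{2/3}$, put $j=k$ and use the intermediate value theorem to choose $\lambda\in(0,1]$ with $j=\tau m$. Otherwise put $\lambda=1$ and $j=\lfloor\tau m\rfloor$. In both cases $j\leq k$, $j\sim\tau m$, and $\lambda^{K-1}\geq\lambda^{j-1}$ whenever $K\leq k$. By Theorem~\ref{thm:key}, the proportion is at most
\begin{equation}\label{eq:ratio}
\frac{1}{\lambda^{j-1}p(n;j)}\sum_{\Gamma\in\Pi(n),\ D(\Gamma)\geq\eta}\lambda^{K(\Gamma)-1}\leq\exp\Bigl\{-\Bigl(\frac{\eta^2}{1024}+o(1)\Bigr)a\Bigr\}.
\end{equation}
Finally $a\geq m\geq j$, and $j$ is at least an absolute constant times $\min(k,n^{2/3})$.
\end{proof}

\begin{theorem}[Exactly $k$ vertices]\label{thm:exactly}
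Assume that $p(n;k)>0$. Among the lines of $\Pi(n)$ with exactly $k$ edges, the proportion with $D\geq\eta$ is eventually at most $\exp\{-\kappa\eta^2k\}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:key}(i), applied with $\lambda=2$ and $\eta=0$, shows that $k=O(n^{2/3})$. Passing to subsequences, we may assume that $k/n^{2/3}$ has a finite limit $z$.

Suppose that $\cc(\Lambda)>z$ for some $\Lambda$. Take $\tau$ close enough to $1$ that $\tau\cc(\Lambda)>z$. For large $n$ there is then $\lambda\in(0,\Lambda]$ with $k=\tau m$, and \eqref{eq:ratio} with $j=k$ bounds the proportion.

Suppose instead that $\cc\leq z$ everywhere. Since $\cc$ is the derivative of $3F^{1/3}$ with respect to $\log\lambda$, we have $3F(\lambda)^{1/3}\leq3F(1)^{1/3}+z\log\lambda$ for $\lambda\geq1$. Fix such a $\lambda$. By Theorem~\ref{thm:key}(i), the number of lines of $\Pi(n)$ with $k$ edges and $D\geq\eta$ is at most
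\[
\exp\Bigl\{\Bigl(3F(1)^{1/3}-\frac{\eta^2}{512}F(\lambda)^{1/3}+o(1)\Bigr)n^{2/3}\Bigr\}.
\]
Now $F(\lambda)\to\infty$ as $\lambda\to\infty$. For a suitable $\lambda$ the bound therefore tends to $0$, and eventually there is no such line.
\end{proof}

The last case concerns lines with nearly the largest possible number of vertices. For the limit shape of polygons with the most vertices, see \Barany{} and Prodromou~\cite{BP}.

\begin{remark}
Endpoints $(n_1,n_2)$ with $n_1\asymp n_2$ are also allowed in~\cite{BE}. To cover them, put $n=\sqrt{n_1n_2}$ and $\rho=\sqrt{n_1/n_2}$, and replace $\ZZ^2$ by the lattice $\rho^{-1}\ZZ\times\rho\ZZ$, which has covolume $1$. The lattice enters our estimates only through \eqref{eq:primitive} and the bound $N_I(R)=O(R^2)$. Both hold uniformly when $\rho\asymp1$. Hence Theorems~\ref{thm:key}--\ref{thm:exactly}, and the first two parts of Theorem~\ref{thm:count} below, remain true with the same proofs.
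\end{remark}

\section{Enumeration of lines with a given number of vertices}
\label{sec:count}

Put $\e(\lambda)=3F(\lambda)^{1/3}-\cc(\lambda)\log\lambda$. Expanding the logarithm in the definition of $F$ gives $F(\lambda)=(\zeta(3)-\Li_3(1-\lambda))/\zeta(2)$ for $\lambda<2$, and hence for all $\lambda$ by analyticity. So $\cc$ and $\e$ are the functions of the same names in~\cite{BE}.

\begin{theorem}\label{thm:count}
Let $n\to\infty$.
\begin{enumerate}[(i)]
\item If $k\sim\cc(\ell)n^{2/3}$ with $\ell\in(0,\infty)$, then $\log p(n;k)\sim\e(\ell)n^{2/3}$.
\item If $k\to\infty$ and $k=o(n^{2/3})$, then $p(n;k)=(n^2/k^3)^{k-1}e^{3k+o(k)}$. In particular, $p(n;k)=(n^2/k^3)^{k+o(k)}$.
\item If $k=o(n^{1/2}(\log n)^{-1/4})$, then $p(n;k)\sim\frac1{k!}\binom{n-1}{k-1}^2$.
\end{enumerate}
\end{theorem}

The first two parts follow from Theorem~\ref{thm:key}. For the third we use the argument of~\cite{BE}, which rests on Valtr's idea~\cite{Va} of permuting the edges. Our only change there is to replace a Mellin transform by an inequality.

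\begin{proof}
(i) We first check that $\cc$ is strictly increasing. We have
\[
3F(e^u)^{1/3}=\min_{\beta>0}\Bigl(2\beta+\frac{F(e^u)}{\beta^2}\Bigr),
\qquad
\frac{F(e^u)}{\beta^2}=\frac6{\pi^2}\int_0^\infty r\log\Bigl(1+\sum_{j\geq1}e^{u-j\beta r}\Bigr)dr.
\]
The integral is strictly convex in $(u,\beta)$ by H\"older's inequality. So the minimum is strictly convex in $u$, and its derivative is $\cc(e^u)$.

Theorem~\ref{thm:key}(i), with $\lambda=\ell$ and $\eta=0$, gives $\limsup n^{-2/3}\log p(n;k)\leq\e(\ell)$. Theorem~\ref{thm:key}(ii), with a fixed $\lambda>\ell$ and $\tau=\cc(\ell)/\cc(\lambda)$, gives
\[
\liminf n^{-2/3}\log p(n;k)\geq3\tau F(\lambda)^{1/3}-\cc(\ell)\log\lambda,
\]
and the right-hand side tends to $\e(\ell)$ as $\lambda\downarrow\ell$. Thus the limit is $\e(\ell)$, and $\e\geq0$ since $p(n;k)$ is an integer. In fact $\e>0$. This is clear on $(0,1]$, and on $[1,\infty)$ the function $\e$ is strictly decreasing because $\e'(\lambda)=-\cc'(\lambda)\log\lambda$.

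(ii) Fix $\tau\in(0,1)$ and take $\lambda=(k/\tau)^3/n^2$. Then $\lambda\to0$ and $a\sim m\sim k/\tau$. Theorem~\ref{thm:key} gives
\[
3k+o(k)\leq\log\bigl(\lambda^{k-1}p(n;k)\bigr)\leq3k/\tau+o(k),
\]
and we let $\tau$ tend to $1$.

(iii) Since $p(n;1)=1$ and $p(n;2)=n(n+1)/2$, we may assume $k\geq3$. Dilate the lines by $n$, and let $Q_k=\binom{n-1}{k-1}$ be the number of compositions of $n$ into $k$ positive parts. By listing the oblique edges in every possible order, we see that the number of lines with a horizontal or a vertical edge is at most
\[
\frac{2Q_kQ_{k-1}}{(k-1)!}+\frac{Q_{k-1}^2}{(k-2)!}=O\Bigl(\frac{k^2}n\Bigr)\frac{Q_k^2}{k!}.
\]
There are $Q_k^2$ sequences of $k$ vectors with positive integer coordinates and sum $(n,n)$. Each of the remaining lines corresponds to $k!$ of them, and the sequences so obtained are those with no two parallel terms. It suffices to show that a uniform sequence has this property with probability tending to $1$.

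Put $\beta=k/n$. The first two parts of a uniform composition take given values, of sum $s<n$, with probability
\[
\binom{n-s-1}{k-3}\Big/Q_k\leq\beta^2e^{-(k-3)(s-2)/n}\leq e^5\beta^2e^{-\beta s}.
\]
Using $(e^v-1)^2\geq v^2e^v$, we see that the first two vectors are parallel with probability at most
\[
e^{10}\beta^4\sum_{x\in\XX}\sum_{i,j\geq1}e^{-\beta(i+j)|x|}
\leq e^{10}\beta^4\sum_{r\geq1}\frac{2r}{(e^{\beta r}-1)^2}
\leq2e^{10}\beta^2\sum_{r\geq1}\frac{e^{-\beta r}}r=O(\beta^2\log n).
\]
By exchangeability, some two vectors are parallel with probability $O(k^4n^{-2}\log n)=o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980), no.~2.

\bibitem{Ba} I.~\Barany, \emph{The limit shape of convex lattice polygons}, Discrete Comput. Geom. \textbf{13} (1995), 279--295.

\bibitem{Ba2} I.~\Barany, \emph{Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. \textbf{27} (1999), 2020--2034.

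\bibitem{BBL} I.~\Barany, J.~Bureaux and B.~Lund, \emph{Convex cones, integral zonotopes, limit shape}, Adv. Math. \textbf{331} (2018), 143--169.

\bibitem{BP} I.~\Barany{} and M.~Prodromou, \emph{On maximal convex lattice polygons inscribed in a plane convex set}, Israel J. Math. \textbf{154} (2006), 337--360.

\bibitem{BRSZ} I.~\Barany, G.~Rote, W.~Steiger and C.-H. Zhang, \emph{A central limit theorem for convex chains in the square}, Discrete Comput. Geom. \textbf{23} (2000), 35--50.

\bibitem{BE} J.~Bureaux and N.~Enriquez, \emph{Convex lattice polygonal lines with a constrained number of vertices}, arXiv:1606.05062. Published as \emph{Asymptotics of convex lattice polygonal lines with a constrained number of vertices}, Israel J. Math. \textbf{222} (2017).

\bibitem{Ja} V.~Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{Pe} F.~Petrov, \emph{Limit shapes of Young diagrams. Two elementary approaches}, J. Math. Sci. (N.Y.) \textbf{166} (2010), 63--74.

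\bibitem{Si} Ya.~G. \Sinai, \emph{A probabilistic approach to the analysis of the statistics of convex polygonal lines}, Funktsional. Anal. i Prilozhen. \textbf{28} (1994), no.~2, 41--48.

\bibitem{Va} P.~Valtr, \emph{Probability that $n$ random points are in convex position}, Discrete Comput. Geom. \textbf{13} (1995), 637--643.

\bibitem{Ve} A.~M. Vershik, \emph{The limit shape of convex lattice polygons and related topics}, Funct. Anal. Appl. \textbf{28} (1994), 13--20.

\end{thebibliography}

\end{document}
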